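\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title{An exact Dirac-type theorem for Kotzig families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kotzig family is a set of perfect matchings, any two of which form a Hamilton cycle. Kotzig conjectured in 1963 that $K_n$, for $n$ even, has such a family of size $n-1$, while Dirac's theorem says that minimum degree $n/2$ forces one of size two. For every fixed $s\ge 0$ and all large even $n$, we determine exactly how large a Kotzig family is forced by minimum degree $n/2+s$. The answer is $2^{2s+1}$ if $n\equiv 2\pmod 4$, and $2\binom{2s}{s}$ if $n\equiv 0\pmod 4$. In particular, the minimum degree threshold for $k$ matchings exceeds $n/2$ by a term logarithmic in $k$. The main ingredient is an explicit construction, based on graph lifts and commutators, which merges the cycles of one pair of matchings without affecting any other pair.
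\end{abstract}

\section{Introduction}

Let $G$ be a graph of even order. A \emph{Kotzig family} in $G$ is a set of edge-disjoint perfect matchings of $G$ such that the union of any two of them is a Hamilton cycle. A Kotzig family which uses every edge of $G$ is known as a \emph{perfect $1$-factorisation}. The central problem about these objects was posed in 1963.

\begin{conj}[Kotzig~\cite{Kot}]\label{conj:kotzig}
For every even $n\ge 4$, the complete graph $K_n$ has a Kotzig family of size $n-1$.
\end{conj}

The conjecture holds when $n-1$ is prime, as Kotzig showed, and when $n/2$ is prime~\cite{And}. Apart from these two families, only finitely many orders have been settled; see the survey of Rosa~\cite{Ros}. Cheng and Sgueglia~\cite{CS} recently proved that $K_n$ always has a Kotzig family of size $(1-o(1))n$.

A Kotzig family of size two is the same thing as a Hamilton cycle. Each classical theorem on Hamiltonicity therefore raises the question of what happens for larger families. Glock and Sgueglia~\cite{GS} took this up for random graphs, proving that for fixed $k$ the threshold for a Kotzig family of size $k$ in $G(n,p)$ has order $\log n/n$. Glock, Lichev and Sgueglia~\cite{GLS} then obtained the hitting time version. In that setting, the only obstruction is a vertex of degree less than $k$.

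Here we consider Dirac's theorem~\cite{Dir}, by which every graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. This condition is known to force much more than one cycle. Nash-Williams~\cite{NW} showed that it gives linearly many edge-disjoint Hamilton cycles, and the optimal number was found by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}. It does not, however, force a Kotzig family of size three. Indeed, a well-known parity argument (see~\cite{Lau} or~\cite[Section~7]{GS}) shows that $K_{m,m}$ has no such family when $m$ is even.

\subsection{Main result}

For even $n$, let $f(n,s)$ be the largest $k$ such that every $n$-vertex graph with minimum degree at least $n/2+s$ has a Kotzig family of size $k$. We determine this function exactly when $s$ is fixed and $n$ is large.

\begin{theorem}\label{thm:main}
For every integer $s\ge 0$ there exists $n_0$ such that, for all even $n\ge n_0$,
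\[
f(n,s)=\begin{cases} 2^{2s+1} & \text{if } n\equiv 2 \pmod 4,\\[2pt] 2\binom{2s}{s} & \text{if } n\equiv 0\pmod 4.\end{cases}
\]
\end{theorem}

The lower bound for $s=0$ is Dirac's theorem. For $s=0,1,2,3$ the values are $2,8,32,128$ in the first case and $2,4,12,40$ in the second. By Stirling's formula, for fixed $k\ge3$ and large $n$, the least minimum degree that forces a Kotzig family of size $k$ is
\[
\frac n2+\frac12\log_2 k+O(1)\qquad\text{or}\qquad \frac n2+\frac12\log_2 k+\frac14\log_2\log_2k+O(1),
\]
according to whether $n\equiv 2$ or $n\equiv0\pmod 4$. We are not aware of an earlier exact result of this kind for any $k\ge3$. Theorem~\ref{thm:main} concerns families of bounded size, and it does not settle any new case of Conjecture~\ref{conj:kotzig}.

The two values come from two different obstructions. If a small set $T$ separates two cliques, then a perfect matching must send each vertex of $T$ to one side, and two matchings which make the same choices have a disconnected union. If instead $T$ is added to a complete bipartite graph, then two matchings may make the same choices, but when $4\mid n$ three may not. Theorem~\ref{thm:main} says that nothing worse can happen.

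We now describe the proof. To attain these bounds we must realise every admissible choice on $T$ and make all pairs Hamiltonian at once. The difficulty is that any change to one matching affects all the pairs containing it. We overcome this with a bounded bipartite graph which we call a linker. It is a lift of a fixed graph, in which one matching carries permutations $g$ and $g^{-1}$ and a second carries $h$ and $h^{-1}$. The union of these two matchings sees a commutator of $g$ and $h$, whereas for every other pair the permutations cancel. This allows us to prescribe the behaviour of each pair separately. We use linkers to build small Kotzig families around the awkward vertices and edges of the host graph. Each of these is then contracted to one vertex, and what remains is covered using known embedding theorems.

Several of the ingredients are borrowed. The star product of Section~\ref{sec:basic} is a classical operation on perfect $1$-factorisations, and it is used in a similar way for Latin rectangles in~\cite{AM}. Lifts defined by permutations are due to Gross and Tucker~\cite{GT}, and the use of a commutator to detect the presence of two things at once is in the spirit of Barrington~\cite{Bar}. The division into an expander case and two extremal cases is standard. Linkers play the part of the absorbers in~\cite{GS}, but they are built differently, and we use no result from that paper.

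\section{Notation, organisation and basic concepts}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$ and $|G|$ for the order of $G$. A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that the ends of every edge are at most $b$ places apart. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$. Permutations are composed from right to left.

\subsection{Organisation of the paper}

The rest of this section introduces configurations and collects the results that we quote. The upper bounds in Theorem~\ref{thm:main} are proved in Section~\ref{sec:upper}. We construct linkers in Section~\ref{sec:merge} and use them to build gadgets in Section~\ref{sec:gadgets}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:remarks} contains some final remarks.

\subsection{Basic concepts}\label{sec:basic}

We work with a fixed number $k\ge3$ of colours.

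\begin{defin}[Configuration]
A \emph{configuration} is a simple graph whose edges are partitioned into perfect matchings $M_1,\dots,M_k$. The edges of $M_u$ have \emph{colour} $u$, and $M_u(x)$ is the neighbour of $x$ in colour $u$. For distinct colours $u,v$, the components of $M_u\cup M_v$ are the \emph{$uv$-cycles}. The configuration is \emph{perfect} if there is only one $uv$-cycle for every pair $u,v$.
\end{defin}

Thus $G$ has a Kotzig family of size $k$ if and only if it contains a spanning perfect configuration.

Let $H$ and $H'$ be disjoint configurations, with colour classes $M_u$ and $M'_u$, and let $z\in V(H)$ and $z'\in V(H')$. Their \emph{star product} at $z$ and $z'$ is obtained by deleting $z,z'$ and, for each $u$, joining $M_u(z)$ to $M'_u(z')$ in colour $u$. It has order $|H|+|H'|-2$, and it is bipartite if $H$ and $H'$ are. If $H$ and $H'$ are perfect, then so is their star product, because the $uv$-cycle of $H$ has $z$ replaced by a path through all vertices of $H'-z'$.

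\begin{lemma}\label{lem:chain}
For every sufficiently large $n\equiv2\pmod4$, there is a bipartite perfect configuration of order $n$ and bandwidth at most $4(k!+1)$.
\end{lemma}

\begin{proof}
Let $m\in\{k!-1,k!+1\}$. Take two copies of $\mathbb Z_m$, and let $M_u$ join $x$ in the first copy to $x+u$ in the second. As $u-v$ is coprime to $m$ for distinct $u,v\in[k]$, this is a bipartite perfect configuration of order $2m$.

Take a sequence of such configurations and form the star product of each with the next, choosing the two vertices deleted from any one of them to be non-adjacent. All edges then lie within a term of the sequence or between consecutive terms, which gives the bound on the bandwidth. The possible orders are $2+2k!\,a+(2k!-4)b$, where $a,b\ge0$ are not both zero. Since $\gcd(2k!,2k!-4)=4$, these include all large $n\equiv2\pmod4$.
\end{proof}

The star product also lets us remove a small piece of the host graph. Suppose that $H$ is a perfect configuration, $w\in V(H)$, and $H-w$ is a subgraph of $G$. To \emph{contract} $H-w$, delete its vertices from $G$ and add a new vertex $w^*$, adjacent to those remaining vertices which are joined in $G$ to all of $N_H(w)$.

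\begin{observation}\label{obs:contract}
If the contracted graph has a Kotzig family of size $k$, then so does $G$.
\end{observation}

\begin{proof}
Take the star product of this family with $H$ at $w^*$ and $w$. The $k$ new edges belong to $G$ by the definition of $w^*$.
\end{proof}

\subsection{Tools}

An $n$-vertex graph is a \emph{robust $(\nu,\tau)$-expander} if, for every vertex set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ neighbours in $S$. For even $n$, an $n$-vertex graph $G$ is \emph{$\eps$-close to $K_{n/2,n/2}$} if some set of $n/2$ vertices spans at most $\eps n^2$ edges. It is \emph{$\eps$-close to $2K_{n/2}$} if at most $\eps n^2$ edges leave some set of $n/2$ vertices.

\begin{lemma}[{\cite[Lemma~1.3.2]{CKLOT}}]\label{lem:tri}
Let $1/n\ll\nu\ll\tau,\eps<1$ with $n$ even. Every $n$-vertex graph with minimum degree at least $n/2$ is $\eps$-close to $K_{n/2,n/2}$, is $\eps$-close to $2K_{n/2}$, or is a robust $(\nu,\tau)$-expander.
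\end{lemma}

\begin{theorem}[Knox and Treglown~\cite{KT}]\label{thm:KT}
Let $1/n\ll\beta\ll\nu,1/\Delta$ and $\nu\le\tau\ll\eta<1$. Every $n$-vertex robust $(\nu,\tau)$-expander with minimum degree at least $\eta n$ contains every $n$-vertex bipartite graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

We need the following case of the Erd\H os--Simonovits stability theorem.

\begin{theorem}[see~\cite{Sim}]\label{thm:ES}
Let $1/n\ll\eps,1/t$ with $n$ even. Every $n$-vertex graph with at least $n^2/4$ edges contains $K_{t,t,t}$ or is $\eps$-close to $K_{n/2,n/2}$.
\end{theorem}

We also use the blow-up lemma for a single pair.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:blowup}
Let $\eps\ll\delta,1/\Delta$. Let $G$ be a bipartite graph with classes $A,B$ of size $m$ and minimum degree greater than $\delta m$. Suppose that $e(X,Y)>\delta|X||Y|$ for all $X\subseteq A$ and $Y\subseteq B$ of size greater than $\eps m$. Then $G$ contains every subgraph of $K_{m,m}$ with maximum degree at most $\Delta$.
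\end{theorem}

\begin{lemma}\label{lem:dense}
Let $1/m\ll\zeta\ll\gamma,1/k$ with $m$ odd. Let $G$ be obtained from $K_{m,m}$ or from $K_{2m}$ by deleting at most $\zeta m^2$ edges, and suppose that $\delta(G)\ge\gamma m$. Then $G$ has a Kotzig family of size $k$.
\end{lemma}

\begin{proof}
In the case of $K_{2m}$, split the vertices at random into two sets of size $m$. By Hoeffding's inequality, with positive probability every vertex has at least $\gamma m/4$ neighbours in the other set. So in both cases $G$ has a spanning subgraph of minimum degree at least $\gamma m/4$ which misses at most $\zeta m^2$ edges of $K_{m,m}$. Any two sets of size at least $\sqrt{2\zeta}\,m$ in opposite classes have density at least $1/2$. By Theorem~\ref{thm:blowup}, this subgraph contains the configuration of order $2m$ from Lemma~\ref{lem:chain}.
\end{proof}

\section{Sharpness -- Proof of the upper bounds}\label{sec:upper}

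\begin{prop}
Let $s\ge0$ and let $n\ge4s+8$ be even. Then $f(n,s)\le2^{2s+1}$. If $4\mid n$, then $f(n,s)\le2\binom{2s}{s}$.
\end{prop}

\begin{proof}
Take disjoint cliques $A$ and $B$ of order $n/2-s-1$, and an independent set $T$ of $2s+2$ further vertices joined to all of $A\cup B$. The minimum degree is $n/2+s$. A perfect matching sends some set $S\subseteq T$ into $A$, and $|S|\equiv|A|\pmod2$. There are $2^{2s+1}$ such sets. If two matchings have the same $S$, then no edge of their union leaves $A\cup S$, so they do not form a Hamilton cycle.

Now let $4\mid n$, and take the complete tripartite graph with classes $A,B,T$ of sizes $n/2-s$, $n/2-s$ and $2s$. Again the minimum degree is $n/2+s$. A perfect matching sends a set $S\subseteq T$ of exactly $s$ vertices into $A$. The matchings with a given $S$ can be viewed as bijections from $A\cup(T\sm S)$ to $B\cup S$. If two of them, $\sigma$ and $\sigma'$, form a Hamilton cycle, then $\sigma^{-1}\sigma'$ is a cycle of even length $n/2$, and hence an odd permutation. This cannot hold for all pairs among three bijections. So each of the $\binom{2s}{s}$ sets $S$ occurs at most twice in a Kotzig family.
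\end{proof}

\section{Merging lemma}\label{sec:merge}

Our aim in this section is to replace a set $Z$ of vertices of a configuration by a bipartite graph, in such a way that for every pair of colours the cycles through $Z$ become one cycle.

\subsection{Existence of linkers}

\begin{defin}[Linker]
Suppose that a permutation $\pi_{uv}$ of $[r]$ is given for each pair of colours $u<v$. A \emph{linker} for these permutations is a bipartite configuration $L$ with distinct vertices $p_1,\dots,p_r$, called \emph{terminals}, such that the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item The terminals lie in the same class and have pairwise disjoint neighbourhoods.
\item For all $u<v$, deleting the terminals from $M_u\cup M_v$ leaves exactly $r$ paths and no cycle, and the $i$-th path joins $M_u(p_i)$ to $M_v(p_{\pi_{uv}(i)})$.
\item $|L|\equiv2r\pmod4$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:linker}
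If all the permutations $\pi_{uv}$ are even, then a linker exists.
\end{lemma}

\begin{proof}
We first construct the graph that will be lifted. By Lemma~\ref{lem:chain}, there is a bipartite perfect configuration whose order is $2$ modulo $4$ and at least $k^2+10$. In one of its classes, choose a vertex $p$ and a further vertex for each pair $u<v$. At the vertex chosen for $u<v$, take the star product with a new copy of the same configuration, and let $V_{uv}$ be the set of vertices that this adds. The result is a bipartite perfect configuration $B$ with $|B|\equiv2\pmod4$. Denote its classes by $P$ and $Q$, where $p\in P$.

For $u<v$, let $W_{uv}$ be the $uv$-cycle of $B$, traversed from $p$ starting with colour $u$. It crosses every edge of colour $u$ from $P$ to $Q$, and every edge of colour $v$ from $Q$ to $P$. Moreover, for all $a<b$, it visits the vertices of $V_{ab}$ consecutively.

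We now assign a permutation $\phi(e)$ of $[r]$ to every edge $e$ of $B$. Fix $u<v$. Every even permutation is a commutator in the symmetric group~\cite{Ore}, so we can write $\pi_{uv}=h^{-1}g^{-1}hg$. Choose four consecutive edges $e_1,e_2,e_3,e_4$ of $W_{uv}$ inside $V_{uv}$, with $e_1$ of colour $u$, and set
\[
\phi(e_1)=g,\qquad\phi(e_2)=h^{-1},\qquad\phi(e_3)=g^{-1},\qquad\phi(e_4)=h.
\]
Having done this for all pairs, let $\phi$ be the identity on all other edges.

Let $L$ have vertex set $V(B)\times[r]$. For each edge $xy$ of $B$ with $x\in P$ and each $i\in[r]$, join $(x,i)$ to $(y,\phi(xy)(i))$ in the colour of $xy$. Set $p_i=(p,i)$. Then $L$ is a bipartite configuration, and (L1) and (L3) hold.

To check (L2), follow the lift of $W_{uv}$ that starts at $p_i$. Crossing an edge $e$ applies $\phi(e)$ to the second coordinate if $e$ has colour $u$, and $\phi(e)^{-1}$ if it has colour $v$. Inside $V_{uv}$ we therefore apply $g,h,g^{-1},h^{-1}$ in this order, which amounts to $\pi_{uv}$. Consider any other set $V_{ab}$. At most one of $a,b$ belongs to $\{u,v\}$. So $W_{uv}$ contains either none of the four chosen edges in $V_{ab}$, or exactly two of them, of the same colour. Those two are crossed in the same direction and carry inverse permutations, so their effects cancel. Hence the lift ends at $p_{\pi_{uv}(i)}$. Finally, $W_{uv}-p$ is a Hamilton path of $B-p$, so its $r$ lifts are disjoint paths covering all non-terminal vertices of $L$.
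\end{proof}

\subsection{Merging cycles}

Let $H$ be a configuration, let $Z=\{z_1,\dots,z_r\}\subseteq V(H)$, and let $L$ be a linker with $r$ terminals, disjoint from $H$. We \emph{substitute} $L$ for $Z$ as follows. For each $i$ and $u$, detach the edge of colour $u$ in $H$ from $z_i$, and attach it instead to the neighbour of $p_i$ in colour $u$. Then delete $Z$ and the terminals.

By (L1), each vertex of $L$ receives at most one edge in this way, and all vertices that receive one lie in the same class of $L$. So the result is again a simple graph, and it is a configuration. By (L3), its order is congruent to $|H|$ modulo $4$.

\begin{lemma}\label{lem:merge}
Let $H$ be a configuration and let $Z\subseteq V(H)$. Suppose that every pair of colours $u<v$ satisfies at least one of the following conditions.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The number of $uv$-cycles meeting $Z$ is odd.
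\item Some $uv$-cycle has a subpath of odd length with both ends in $Z$.
\end{enumerate}
Then we can substitute a linker for $Z$ so that, for every pair $u<v$, the $uv$-cycles which avoid $Z$ are unchanged and all other vertices lie on a single $uv$-cycle.
\end{lemma}

\begin{proof}
Fix $u<v$, and let $c\ge1$ be the number of $uv$-cycles meeting $Z$. Split each $z_i$ into two points $i^u$ and $i^v$, which keep its edges of colour $u$ and $v$, respectively. The $c$ cycles fall into $r$ paths, whose pairs of ends form a perfect matching $\omega$ on the $2r$ points. For a permutation $\pi$ of $[r]$, let $\lambda_\pi$ be the matching which joins $i^u$ to $\pi(i)^v$ for each $i$. By (L2) and Lemma~\ref{lem:linker}, it is enough to find an even $\pi$ such that $\omega\cup\lambda_\pi$ is connected.

Start with the identity, for which there are $c$ components. While there is more than one, choose edges $i^uj^v$ and $a^ub^v$ of $\lambda_\pi$ in different components, and replace them by $i^ub^v$ and $a^uj^v$. This merges two components and multiplies $\pi$ by a transposition. After $c-1$ steps the union is connected. If (M1) holds, then the resulting $\pi$ is even.

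Suppose that (M2) holds. Cutting the given subpath at the vertices of $Z$, we find that one of the $r$ paths has odd length. Its first and last edges have the same colour, so $\omega$ contains an edge of the form $i^ua^u$ or $i^va^v$. Exchange the $\lambda_\pi$-partners of the two ends of this edge. This only reverses the direction in which the cycle $\omega\cup\lambda_\pi$ passes through that edge, but it changes the sign of $\pi$. So a suitable $\pi$ of either sign exists.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

In the host graph there will be a small set $T$ of special vertices, and we will decide in advance what each colour does on $T$. We now show that the decisions we need can be completed to perfect configurations.

\begin{defin}[Scheme and gadget]
A \emph{scheme} on a finite set $T$ specifies, for each colour $u$, a matching $N_u$ on $T$ and a partition of $T\sm V(N_u)$ into sets $T_u^X$ and $T_u^Y$. The matchings $N_u$ must be pairwise vertex-disjoint. A \emph{gadget} for the scheme is a perfect configuration whose vertex set has a partition $T\cup X\cup Y$ such that the following hold.
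\begin{enumerate}[label=(G\arabic*)]
\item Each $M_u$ contains $N_u$, matches $T_u^X$ into $X$, and matches $T_u^Y$ into $Y$.
\item Every vertex of $X\cup Y$ has at most one neighbour in $T$. Both $X$ and $Y$ contain a vertex which has none.
\end{enumerate}
The gadget is \emph{crossing} if $X$ and $Y$ are independent sets, and \emph{split} if there is no edge between $X$ and $Y$.
\end{defin}

We use four kinds of scheme. The first two are for nearly bipartite hosts, and the last two are for hosts with a sparse cut.
\begin{enumerate}[label=(S\arabic*)]
\item All $N_u$ are empty, $|T_u^X|=|T_u^Y|$ for every $u$, and no three colours have the same set $T_u^X$.
\item Each $N_u$ is a single edge, these edges cover $T$, and all $T_u^X$ are empty.
\item All $N_u$ are empty, and the sets $T_u^X$ are distinct and have sizes of the same parity.
\item There are a partition $T=T'\cup T''$ and a number $c\in\{1,2\}$ such that each $N_u$ consists of $c$ edges between $T'$ and $T''$. These edges cover $T$, and $T_u^X\subseteq T'$ and $T_u^Y\subseteq T''$ for every $u$.
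\end{enumerate}

Both constructions below begin in the same way. Take sets $X$ and $Y$, each of size greater than $10k(|T|+1)$, and give the edges of $N_u$ colour $u$. For each $u$ and each $t\in T\sm V(N_u)$, join $t$ in colour $u$ to a vertex of $X$ or $Y$, as the scheme prescribes. Use a different vertex for each pair $(t,u)$. We call this the \emph{initial colouring}. Whichever way we complete it inside $X\cup Y$, conditions (G1) and (G2) hold, and no $uv$-cycle lies inside $T$.

\begin{lemma}\label{lem:crossing}
Let $\rho\in\{0,2\}$. Every scheme of type \textup{(S1)} or \textup{(S2)} has a crossing gadget of order congruent to $\rho$ modulo $4$. It satisfies $|X|=|Y|$ for type \textup{(S1)}, and $|X|+|T|=|Y|+2$ for type \textup{(S2)}.
\end{lemma}

\begin{proof}
In any crossing gadget we have $|X|-|T_u^X|=|Y|-|T_u^Y|$, which gives the last statement. Choose $X$ and $Y$ satisfying this equation. The order $|T|+|X|+|Y|$ is then even, and by enlarging both sets if necessary we make it congruent to $\rho$.

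Take the initial colouring and complete the colours one at a time, using pairs between $X$ and $Y$. When we reach colour $v$, it leaves the same number $m>10k$ of vertices uncovered in $X$ and in $Y$. Each of them lies in fewer than $k$ pairs already used, so Hall's theorem gives a completion.

For type (S1) we take one more precaution. Suppose that an earlier colour $u$ has $T_u^X=T_v^X$; there is at most one such colour. Then $M_u$ and $M_v$ are bijections between the same two sets. Since $m>10k$, there are edges $xy$ and $x'y'$ of $M_v$, with $x,x'\in X$ and $y,y'\in Y$, such that $xy'$ and $x'y$ are unused. Replacing the former two by the latter multiplies $M_v$ by a transposition, and so changes the number of $uv$-cycles by one. We may therefore assume that this number is odd.

We apply Lemma~\ref{lem:merge} with $Z=X$. By (G2), a vertex of $Y$ has a neighbour in $X$ on each two-coloured cycle through it. Hence every $uv$-cycle meets $X$, and the pairs treated in the previous paragraph satisfy (M1). For any other pair in type (S1), choose $t\in T_u^X\cap T_v^Y$. The $uv$-cycle through $t$ contains a path $x\,t\,y\,x'$ with $x,x'\in X$ and $y\in Y$. In type (S2), the $uv$-cycle through the edge $tt'$ of $N_u$ contains a path $x\,y\,t\,t'\,y'\,x'$ with $x,x'\in X$ and $y,y'\in Y$. Both paths have odd length, so (M2) holds.

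The substitution thus gives a perfect configuration, whose order is unchanged modulo $4$. Let the new set $X$ be the class of the linker which does not contain the terminals, and add the other non-terminal vertices of the linker to $Y$. Both sets are independent and neither has become smaller. As each vertex of the linker receives at most one edge, (G1) and (G2) still hold.
\end{proof}

\begin{lemma}\label{lem:split}
Consider a scheme of type \textup{(S3)} or \textup{(S4)}, and let $a\equiv|T_1^X|$ and $b\equiv|T_1^Y|\pmod2$. Then the scheme has a split gadget with $|X|\equiv a$ and $|Y|\equiv b\pmod4$.
\end{lemma}

\begin{proof}
Choose $X$ and $Y$ with the required sizes modulo $4$, and take the initial colouring. Every colour leaves an even number, greater than $10k$, of vertices uncovered in each of $X$ and $Y$. By Dirac's theorem we can complete the colours one at a time, using unused pairs inside $X$ and inside $Y$. Every colour then has an edge inside $X$ and an edge inside $Y$.

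For each pair $u,v$, some $uv$-cycle meets both $X$ and $Y$. For type (S3), take the cycle through a vertex lying in exactly one of $T_u^X$ and $T_v^X$. For type (S4), take the cycle through an edge of $N_u$.

An edge inside $X$ shows that (M2) holds for $Z=X$. Apply Lemma~\ref{lem:merge}, and rename the set of non-terminal vertices of the linker as $X$. For each pair of colours, all of $X$ now lies on one cycle, and this cycle meets $Y$. Hence every $uv$-cycle meets $Y$. The edges inside $Y$ are unchanged, so we can apply Lemma~\ref{lem:merge} again with $Z=Y$, and rename in the same way. The result is perfect and has no edge between $X$ and $Y$. Each of $X$ and $Y$ has grown by a multiple of $4$, and (G1) and (G2) are preserved as before.
\end{proof}

\section{Existence -- Proof of the lower bounds}\label{sec:lower}

By Dirac's theorem we may assume that $s\ge1$. Let $k$ be the value of $f(n,s)$ claimed in Theorem~\ref{thm:main}, so that $4\le k\le2^{2s+1}$. Up to isomorphism, there are finitely many schemes of types (S1)--(S4) with $|T|\le4k+2s+2$. So there is a constant $C=C(s)\ge k$ such that Lemmas~\ref{lem:crossing} and~\ref{lem:split} provide gadgets of order at most $C$ for all of them, with any of the permitted residues. Choose constants
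\[
1/n\ll\nu\ll\tau,\eps\ll\gamma\ll1/C,
\]
and set $\xi=\sqrt\eps$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge n/2+s$. We must find a Kotzig family of size $k$ in $G$, and we distinguish three cases.

\subsection{The non-extremal case}

Suppose that $G$ is $\eps$-close neither to $K_{n/2,n/2}$ nor to $2K_{n/2}$. By Lemma~\ref{lem:tri}, it is a robust $(\nu,\tau)$-expander. If $n\equiv2\pmod4$, then Lemma~\ref{lem:chain} and Theorem~\ref{thm:KT} give the required family.

Let $4\mid n$. Take a crossing gadget $H$ of type (S2) with $4\mid|H|$, and a vertex $w\in Y$ with $N_H(w)\subseteq X$. The graph $H$ is tripartite: one class is $Y$, the second consists of $X$ and one end of each edge $N_u$, and the third consists of the other ends.

By Theorem~\ref{thm:ES}, $G$ contains $K_{t,t,t}$ with $t=4C$. Let $U$ be one of its classes. The vertices of $G$ have on average at least $t/2$ neighbours in $U$, so at least $n/3$ of them have at least $t/4\ge k$ neighbours there. Hence some $k$ vertices of $U$ have at least $2^{-t}n/3$ common neighbours. Embed $H-w$ in this copy of $K_{t,t,t}$ so that $N_H(w)$ is mapped to these $k$ vertices, and contract it.

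The contracted graph has order $n-|H|+2\equiv2\pmod4$ and minimum degree at least $2^{-t}n/4$. As we have deleted at most $C$ vertices and added one, it is a robust $(\nu/2,2\tau)$-expander. By Lemma~\ref{lem:chain} and Theorem~\ref{thm:KT} it has a Kotzig family of size $k$, and Observation~\ref{obs:contract} finishes this case.

\subsection{Nearly bipartite graphs}

Suppose that $G$ is $\eps$-close to $K_{n/2,n/2}$. By the degree condition, there is a partition of $V(G)$ into sets $A_0,B_0$ of size $n/2$ with at most $2\eps n^2$ non-adjacent pairs between them. From now on we use only this property, which is symmetric in $A_0$ and $B_0$. Call a vertex \emph{typical} if it has at most $\xi n$ non-neighbours in the opposite set. At most $4\xi n$ vertices are not typical.

Let $A$ be the set of vertices of $G$ with fewer than $\gamma n$ neighbours in $A_0$, and let $B$ be the set of those with fewer than $\gamma n$ neighbours in $B_0$. These sets are disjoint. Let $F$ be the set of all other vertices. No vertex of $A\sm A_0$ or $B\sm B_0$ is typical, so there are at most $4\xi n$ such vertices. By symmetry, assume that $|A|\ge|B|$.

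We need two facts. First, let $a\ge|A|$ and $b\ge|B|$ be integers within $4\xi n$ of $n/2$, with $n-2s\le a+b\le n$. Then there are disjoint sets $A'\supseteq A$ and $B'\supseteq B$ with
\begin{equation}\label{eq:sides}
|A'|=a,\qquad|B'|=b,\qquad|A'\triangle A_0|\le20\xi n,\qquad|B'\triangle B_0|\le20\xi n.
\end{equation}
Indeed, start from $A_0,B_0$ and move the vertices of $A\sm A_0$ and $B\sm B_0$ to the other side. If a side is now too large, remove its surplus, which can be chosen inside $F$, and use removed vertices to fill a side that is too small. Every vertex of $A'$ has at least $\gamma n$ neighbours in $B_0$, and every vertex of $B'$ has at least $\gamma n$ neighbours in $A_0$.

Second, suppose that $d:=|A|-n/2+s$ is positive. Then $G[A]$ has minimum degree at least $d$ and maximum degree at most $2\gamma n$. So any maximal matching in $G[A]$ has size at least
\begin{equation}\label{eq:matching}
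\frac{d|A|/2}{4\gamma n}\ge dk.
\end{equation}
The analogous statement holds for $B$.

We now choose $a$, $b$ and a collection of schemes on disjoint subsets of $V(G)$.

\medskip\noindent\emph{Case 1: $|A|\le n/2-s$.} If $n\equiv2\pmod4$, take $a=b=n/2$ and no schemes. If $4\mid n$, take $a=b=n/2-s$ and let $T=V(G)\sm(A'\cup B')$. This is a set of $2s$ vertices of $F$. As $k=2\binom{2s}{s}$, we obtain a scheme of type (S1) on $T$ by using every $s$-subset of $T$ as $T_u^X$ for exactly two colours.

\medskip\noindent\emph{Case 2: $|A|>n/2-s$ and $|B|<n/2$.} Let $j=\max\{1,|A|-n/2\}$, and take $a=n/2+j$ and $b=n/2-j$. Then $a\ge|A|$, $b\ge|B|$ and $j\le\min\{d,4\xi n\}$. By~\eqref{eq:matching}, $G[A]$ has a matching with $jk$ edges. Divide it into $j$ schemes of type (S2).

\medskip\noindent\emph{Case 3: $|A|=|B|=n/2$.} Take $a=b=n/2$. Here $d=s\ge1$, so by~\eqref{eq:matching} we can choose one scheme of type (S2) in $G[A]$ and one in $G[B]$. For the second scheme, the roles of the two sides are exchanged in what follows.

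\medskip
For each scheme take a crossing gadget $H$ and a vertex $w\in Y$ with $N_H(w)\subseteq X$. By Lemma~\ref{lem:crossing}, we can choose the orders of the gadgets so that
\begin{equation}\label{eq:mod}
n-\sum_H(|H|-2)\equiv2\pmod4.
\end{equation}
This also holds in the one situation where there is no scheme. The gadgets have at most $5C\xi n$ vertices in total.

We embed the graphs $H-w$ disjointly in $G$. The sets $T$ and the edges inside them are already in place. Embed the other vertices one at a time, mapping $X$ to typical vertices of $A'\cap A_0$ and $Y\sm\{w\}$ to typical vertices of $B'\cap B_0$. By (G2), the current vertex has at most one neighbour in $T$, and that neighbour has at least $\gamma n$ neighbours in the relevant set $A_0$ or $B_0$. The at most $k$ other neighbours already embedded are typical, so together they rule out at most $k\xi n$ candidates. At most $(24+5C)\xi n$ further candidates are ruled out because they are not typical, have been moved, or are in use. Since $\xi\ll\gamma\ll1/C$, a choice remains.

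Contract all these subgraphs, and put each new vertex $w^*$ on the side that contained $N_H(w)$. Let $G^*$ be the bipartite graph formed by the edges between the two resulting sides. For type (S1), the contraction reduces both sides by the same amount. For type (S2), the side containing $T$ shrinks by $|X|+|T|-1$ and the other side by $|Y|-1$, which is two fewer. So in all three cases the sides of $G^*$ have the same size, and by~\eqref{eq:mod} this size is odd.

Each $w^*$ was formed from $k$ typical vertices. Together with~\eqref{eq:sides}, this shows that $\delta(G^*)\ge\gamma n/2$. Moreover, at most $50\xi n^2$ pairs between the two sides of $G^*$ are non-adjacent. By Lemma~\ref{lem:dense}, $G^*$ has a Kotzig family of size $k$. Applying Observation~\ref{obs:contract} once for each gadget, we obtain one in $G$.

\subsection{Graphs with a sparse cut}

Finally, suppose that $V(G)$ has a partition into sets $A_0,B_0$ of size $n/2$ with $e(A_0,B_0)\le\eps n^2$. By the degree condition, each of the two sets contains at most $\eps n^2/2$ non-adjacent pairs. This time, call a vertex \emph{typical} if it is adjacent to all but at most $\xi n$ other vertices of its own set. At most $2\xi n$ vertices are not typical.

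Let $A$ be the set of vertices with fewer than $\gamma n$ neighbours in $B_0$, let $B$ be the set of those with fewer than $\gamma n$ neighbours in $A_0$, and let $F$ be the set of all other vertices. By symmetry, assume that $|A|\le|B|$. Put $A'=(A_0\sm B)\cup A$ and $B'=V(G)\sm A'$. This partition differs from $A_0,B_0$ only in vertices that are not typical. Every vertex of $A'\cup F$ has at least $\gamma n$ neighbours in $A_0$, and every vertex of $B'\cup F$ has at least $\gamma n$ neighbours in $B_0$.

We claim that there is a scheme of type (S3) or (S4) on a set $T\subseteq V(G)$, with all $N_u$ contained in $G$, such that
\begin{equation}\label{eq:parity}
|T_u^X|\equiv|A'\sm T|\quad\text{and}\quad|T_u^Y|\equiv|B'\sm T|\pmod2,
\end{equation}
and such that $T_u^X\subseteq A\cup F$ and $T_u^Y\subseteq B\cup F$ for every $u$.

\medskip\noindent\emph{Case 1: $|F|\ge2s+2$.} Let $T$ consist of $2s+2$ vertices of $F$. It has $2^{2s+1}\ge k$ subsets whose size has the parity of $|A'\sm T|$. Use $k$ of them as the sets $T_u^X$. This is a scheme of type (S3), and the second congruence in~\eqref{eq:parity} follows from the first because $n$ is even.

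\medskip\noindent\emph{Case 2: $|F|\le2s+1$.} We have $n/3\le|A|\le(n-|F|)/2$. So the number of neighbours in $B$ of any vertex of $A$ is at least
\[
n/2+s-(|A|-1)-|F|\ge s+1-|F|/2>0.
\]
The bipartite graph between $A$ and $B$ has maximum degree at most $2\gamma n$. It therefore has a matching of size at least $|A|/(4\gamma n)\ge2k$. Choose $c\in\{1,2\}$ with $c\equiv|A'|\equiv|B'|\pmod2$, and use $ck$ edges of this matching to form a scheme of type (S4) with $T'\subseteq A$ and $T''\subseteq B$. Then $|T_u^X|=(k-1)c\equiv|A'|-kc=|A'\sm T|\pmod 2$, and similarly for $T_u^Y$.

\medskip
This proves the claim. By~\eqref{eq:parity} and Lemma~\ref{lem:split}, the scheme has a split gadget $H$ with $|X|\equiv|A'\sm T|$ and $|Y|\equiv|B'\sm T|\pmod4$. Let $w_X\in X$ and $w_Y\in Y$ have no neighbour in $T$. Exactly as in the previous subsection, we can embed $H-w_X-w_Y$ greedily, mapping $X\sm\{w_X\}$ to typical vertices of $A'\cap A_0$ and $Y\sm\{w_Y\}$ to typical vertices of $B'\cap B_0$.

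Let $G_X$ be obtained from the graph induced on the unused vertices of $A'$ by adding a vertex $w_X^*$, joined to all common neighbours of $N_H(w_X)$ among them. Define $G_Y$ and $w_Y^*$ in the same way from $B'$. Then
\[
|G_X|=|A'\sm T|-(|X|-1)+1\equiv2\pmod4.
\]
Also, $G_X$ has minimum degree at least $\gamma n/2$ and at most $5\xi n^2$ non-adjacent pairs. The same holds for $G_Y$. By Lemma~\ref{lem:dense}, both graphs contain spanning perfect configurations. Take the star product of $H$ with the first at $w_X,w_X^*$, and then with the second at $w_Y,w_Y^*$. The result is a spanning perfect configuration in $G$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

The constructions in Section~\ref{sec:upper} also work when $s$ grows with $n$, and the bounds they give are non-trivial until $s$ is about $\frac12\log_2n$. It is natural to ask for how long they remain sharp.

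\begin{problem}
Is there a constant $c>0$ such that the formula in Theorem~\ref{thm:main} holds for all large even $n$ and all $s\le c\log n$?
\end{problem}

A positive answer would give Kotzig families of polynomial size, and our proof cannot do this. We choose the configurations first and embed them afterwards. But if $k\ge K\log n$ for a large constant $K$, then a first moment calculation shows that a given $k$-regular graph is with high probability not contained in $G(n,2/3)$. The linkers would therefore have to be adapted to the host graph.

Conjecture~\ref{conj:kotzig} lies further away still. A linker has many more vertices than colours, so there is no room for one when the number of colours is $n-1$. It would be interesting to find a way of changing the cycles of a single pair of matchings which does not need this room.

\end{document}
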